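\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}

\begin{document}

\title{\bf Differential Entropy Dynamics of Relaxation Oscillators: An Exact Criterion for Synchronisation by Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We study threshold-and-reset oscillators, such as the uni-junction transistor (UJT) circuit, driven by white Gaussian noise of any amplitude. One explicit number $\lambda$ governs both their information and their synchronisation. The mutual information between voltage and noise grows at the rate $\max(-\lambda,0)$. Identical oscillators sharing the noise synchronise almost surely if and only if $\lambda<0$. For the UJT, $\lambda=-1/RC$ at every bias and every noise amplitude. This circuit therefore always synchronises, but its coherence resonance is not a peak of the information rate. Oscillators that charge faster at the threshold than at the reset have $\lambda>0$ in weak noise and $\lambda<0$ in strong noise.

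\section{Keywords}
Differential entropy, mutual information, synchronisation by noise, integrate-and-fire oscillator, coherence resonance.

\section{Introduction}

A UJT relaxation oscillator charges a capacitor through a resistor and discharges it abruptly at a peak voltage. With instantaneous discharge, it is the same system as the leaky integrate-and-fire neuron. Nurujjaman et al.\ [1] observed coherence resonance in the circuit. Rajhans and Iyengar [2] proposed that the resonance maximises differential entropy and mutual information, and that white Gaussian noise inevitably synchronises such circuits. Their argument rests on the maximum entropy property of the Gaussian law and does not use the equation of motion.

Synchronisation by noise is well understood for smooth systems. Teramae and Tanaka [3] showed that weak noise gives limit cycles with smooth phase sensitivity a negative Lyapunov exponent. Sato et al.\ [4] proved negativity for generic smooth phase oscillators at any amplitude. Baxendale related the exponents of smooth stochastic flows to the motion of pairs [5] and to relative entropy [6].

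A reset puts the oscillator outside these theories. In fact, [3] singles out the leaky integrate-and-fire model as an exception, and reports for it a positive exponent and intermittent phase slips. Brette and Guigon [7] studied the reproducibility of firing times under input currents that are ordinary functions. For noise filtered by a synapse, Dou et al.\ [8] express the exponent as a leak term plus a reset term that depends on the speed at the threshold. Under white noise there is no such speed, and the flow has jumps where orbits graze the threshold.

This paper settles the white noise case for nonlinear charging laws $f$. With $\lambda$ the stationary average of $f'$, Theorems 1 and 2 prove
\[
\lambda<0\iff\text{almost sure synchronisation}\iff\text{mutual information grows linearly},
\]
together with the exact rates. The critical case $\lambda=0$ is included. The main step is a pathwise linearisation through the reset (Lemma 1). Its iteration follows the usual stable manifold construction, and the treatment of non-invertible maps uses Ruelle's idea of folding entropy [9].

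\section{Theory and Calculations}

\subsection{UJT characteristics without external noise}

The capacitor voltage obeys $\dot X=f(X)$ below the peak voltage $\theta$. On reaching $\theta$, the oscillator \emph{fires} and $X$ is reset to $r<\theta$. Put $L=\theta-r$. For the UJT with supply voltage $V_0$,
\[
f(x)=\frac{V_0-x}{RC}.
\]
We allow any $f\in C^2(\mathbb R)$ for which, with constants $M\ge1$, $\gamma>0$ and $x_0<\theta$,
\[
|f'|,\ |f''|\le M\ \text{ on }\mathbb R,\qquad f'\le-\gamma\ \text{ on }(-\infty,x_0].
\]
The second condition says that the capacitor leaks at very low voltage.

If $f>0$ on $[r,\theta]$, the motion has period $1/\nu_0=\int_r^\theta dx/f$. An infinitesimal voltage difference is multiplied by $f(\theta)/f(r)$ along the ramp and by $f(r)/f(\theta)$ at the reset. The factors cancel, and two copies keep their lag forever. We shall see that white noise of any amplitude removes the second factor.

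\subsection{UJT characteristics with external noise}

Let $W$ be a Brownian motion with filtration $\mathcal F_t$, let $\sigma>0$, and put $D=\sigma^2/2$. The model is
\begin{equation}
dX_t=f(X_t)\,dt+\sigma\,dW_t,\qquad X\mapsto r\ \text{ on reaching }\theta,\qquad X_0=x<\theta.
\end{equation}
We write $\Phi_t(x)=X_t$ and $A(t)=\int_0^tf'(X_s)\,ds$. The letter $K$ denotes constants that may change from line to line.

\subsubsection{The stationary state and the exponent}

Let $U'=f$. The classical formulas for the stationary density $p_*$ and the firing rate $\nu$ are
\[
p_*(x)=\frac\nu D\int_{\max(x,r)}^\theta e^{(U(x)-U(y))/D}\,dy,\qquad \frac1\nu=\int_r^\theta Z(x)\,dx,
\]
where
\[
Z(x)=\frac1D\int_0^\infty e^{(U(x-u)-U(x))/D}\,du .
\]
The density $p_*$ is continuous and positive on $(-\infty,\theta)$, is bounded, and has a Gaussian tail. Also $DZ'+fZ=1$, and $K^{-1}(1+|x|)^{-1}\le Z(x)\le K$ for $x\le\theta$.

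Put $m(x)=\int_x^\theta Z$. Up to the first firing time $\tau$, It\^o's formula gives
\[
t+m(X_t)-m(x)=-\sigma\int_0^tZ(X_s)\,dW_s.
\]
Since $Z$ is bounded, the exponential supermartingale gives $\E e^{a\tau/2}\le e^{am(x)}$ for small $a>0$. The process starts afresh at each firing, so its time averages converge almost surely to averages over $p_*$. In particular,
\begin{equation}
\frac{A(t)}t\to\lambda:=\int_{-\infty}^\theta f'(x)\,p_*(x)\,dx .
\end{equation}

\begin{proposition}
For every $\sigma>0$,
\begin{equation}
\lambda=\nu\ln\frac{Z(r)}{Z(\theta)}-D\int\Big(\frac{Z'}Z\Big)^2p_* .
\end{equation}
\begin{enumerate}
\item[(i)] If $f(x-L)\ge f(x)$ for all $x\le\theta$, then $\lambda<0$, and $\Phi_t$ is injective on $[r,\theta)$ for all $t$.
\item[(ii)] If $f>0$ on $(-\infty,\theta]$, then $\lambda\to\nu_0\ln\big(f(\theta)/f(r)\big)$ as $\sigma\to0$.
\item[(iii)] As $\sigma\to\infty$, we have $\sup p_*\to0$ and $\limsup\lambda\le-\gamma$.
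\end{enumerate}
\end{proposition}

The proof, and the rest of the paper, use the \emph{unwound voltage}
\[
\hat X_t=X_t+LN_t=x+\int_0^tf(X_s)\,ds+\sigma W_t,
\]
where $N_t$ counts the firings. It is continuous, and $N_t$ is the number of levels $\theta,\theta+L,\dots$ that its running maximum has reached. Let $Y$ be a second solution, started at $y$ and driven by the same $W$. Then $\Delta=\hat Y-\hat X$ satisfies $\dot\Delta=f(Y)-f(X)$.

\begin{proof}
We have $fp_*-Dp_*'=\nu\mathbf 1_{x>r}$ and $p_*(\theta)=0$. For $u=\ln Z$, integration by parts therefore gives
\[
\int(Du''+fu')\,p_*=\nu\,(u(\theta)-u(r)).
\]
Differentiating $DZ'+fZ=1$ gives $Du''+fu'=-f'-D(Z'/Z)^2$. This proves (3).

(i) The hypothesis gives $\int_{r-u}^rf\ge\int_{\theta-u}^\theta f$ for $u\ge 0$, so $Z(r)\le Z(\theta)$. Since $f$ is not constant, neither is $Z$. Hence $\lambda<0$.

Now take $r\le x<y<\theta$. While $0<\Delta<L$, the firing counts differ by $0$ or $1$, so $Y-X$ equals $\Delta$ or $\Delta-L$. Using $f(Y)\le f(Y-L)$ in the first case and $f(X)\le f(X-L)$ in the second, we get
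\[
-M\Delta\le\dot\Delta\le M(L-\Delta).
\]
Thus $\Delta$ never leaves $(0,L)$, and $X_t\ne Y_t$.

(ii) Let $f_0=\inf_{x\le\theta}f>0$. The function $p_*/\nu$ is at most $f_0^{-1}e^{-f_0(r-x)^+/D}$. It tends to $1/f$ on $(r,\theta)$ and to $0$ below $r$. Apply dominated convergence in (2).

(iii) Since $U$ is bounded above on $(-\infty,\theta]$, the function $Dp_*/\nu$ is bounded uniformly for $D\ge1$. It tends pointwise to $\theta-\max(x,r)$, whose integral is infinite. By Fatou's lemma $D/\nu\to\infty$, so $\sup p_*\to0$. The mass of $[x_0,\theta)$ then tends to zero.
\end{proof}

\subsubsection{Response to a small change of voltage}

Let $\tilde X$ solve (1) without the reset, and let $\tau(z)=\inf\{t:\tilde X_t\ge z\}$. Suppose that $\tilde X$ starts at $z$, and that $z$ and $z+a$ lie in $[\theta-1,\theta+1]$, with $a>0$. Then, for $u>0$,
\begin{equation}
\Pp\big(\tau(z+a)>u\big)\le K\,\frac{a+u}{\sqrt u},\qquad
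\Pp\big(\tau(z+a)<u\big)\le K\,\frac u{a^2}.
\end{equation}
Indeed, $f$ is bounded below on $(-\infty,\theta+1]$. The first event therefore forces $\max_{[0,u]}\sigma W\le a+Ku$, and the reflection principle applies. The second forces $\max_{[0,u]}|\sigma W|\ge a-Ku$, and Doob's inequality applies. (The second bound is trivial when $Ku>a/2$.)

Thus a voltage gap $a$ delays a firing by a time of order $a^2$, too short to alter the gap to first order. To make this precise, put $c=r+L/2$ and $s_0=0$. For $n\ge1$, let $s_n$ be the first time at which $\hat X=c+nL$. Then $X_{s_n}=c$, and each \emph{cycle} $[s_n,s_{n+1}]$ contains exactly one firing. The cycles with $n\ge1$ are independent and identically distributed. Their mean length is $1/\nu$, and the mean increment of $A$ over one of them is $\lambda/\nu$. The time $s_1$ has an exponential moment, uniformly for $x$ in bounded sets.

\begin{lemma}
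There is an $\mathcal F_{s_1}$-measurable radius $\rho\in(0,1]$ with the following property. For all $y=x+\delta<\theta$ with $0<|\delta|\le\rho$, the oscillator $Y$ fires exactly once in $[0,s_1]$, and
\[
|\Delta_t|<\frac L2,\qquad \Big|\frac{\Delta_t}{\delta e^{A(t)}}-1\Big|\le|\delta|^{1/4}\qquad(0\le t\le s_1).
\]
For some $\alpha\in(0,1/4]$, the moment $\E\rho^{-\alpha}$ is bounded for $x$ in bounded sets.
\end{lemma}

\begin{proof}
Write $T=s_1$, and for $k\ge1$ define
\[
I_k=\big[\tau(\theta-2^{-k}),\ \min\{T,\tau(\theta+2^{-k})\}\big].
\]
By the strong Markov property and (4), $\Pp(|I_k|>2^{-3k/2})\le K2^{-k/4}$. Let $\kappa\ge1$ be the least integer such that $|I_k|\le2^{-3k/2}$ for all $k\ge\kappa$. Then $\Pp(\kappa>k)\le K2^{-k/4}$. Set
\[
\rho=c_0\,2^{-\kappa}e^{-28MT},
\]
where $c_0\le1$ is a small constant. The moment bound follows from the Cauchy--Schwarz inequality.

Let $|\delta|\le\rho$ and $\eta=|\delta|e^{MT}$. Choose $k\ge\kappa$ with $2^{-k-1}<\eta\le2^{-k}$. Gronwall's inequality gives $|\tilde Y-\tilde X|\le\eta$ on $[0,T]$. Hence the first firing times of both oscillators, truncated at $T$, lie in $I_k$. This window has length at most $(2\eta)^{3/2}$.

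Consider times before $|\Delta|$ first reaches $L/2$. Since $\hat X\le\theta+L/2$ on $[0,T]$, we have $\hat Y<\theta+L$, so $Y$ has fired at most once. Therefore $Y-X=\Delta$ outside $I_k$, and $|Y-X|\le L+|\Delta|$ inside it. It follows that $|\dot\Delta|\le M|\Delta|+ML\mathbf 1_{I_k}$, and so
\[
|\Delta_t|\le e^{MT}\big(|\delta|+ML|I_k|\big)\le Ke^{5MT/2}|\delta| .
\]
For small $c_0$ this is less than $L/2$, so the bound holds on all of $[0,T]$. In particular $\hat Y_T>\theta$, so $Y$ has fired.

Finally, write $\dot\Delta=f'(X)\Delta+g$. Then $|g|\le M\Delta^2/2$ outside $I_k$, and $|g|\le2ML$ inside it. Variation of constants gives
\[
\Big|\frac{\Delta_t}{\delta e^{A(t)}}-1\Big|\le\frac{e^{MT}}{|\delta|}\int_0^T|g|\le Ke^{7MT}|\delta|^{1/2}.
\]
For small $c_0$ this is at most $|\delta|^{1/4}$.
\end{proof}

Let $\rho_n$ be the radius of the cycle $[s_n,s_{n+1}]$. For $n\ge1$ these radii are identically distributed, and $\rho_n$ is independent of $\mathcal F_{s_n}$. Put
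\[
S_n=A(s_n),\qquad B_N=\sum_{n<N}\big(e^{S_n}/\rho_n\big)^\alpha .
\]

\begin{lemma}
Let $1\le N\le\infty$. If $y=x+\delta<\theta$ and $0<|\delta|^\alpha B_N\le1/4$, then
\[
|\Delta_t|<\frac L2,\qquad\frac12\le\frac{\Delta_t}{\delta e^{A(t)}}\le2\qquad(t\le s_N).
\]
If $B_N<\infty$, the ratio tends to $1$ uniformly on $[0,s_N]$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We use induction over the cycles. Suppose that the bounds hold up to $s_n$, and that the firing counts agree at $s_n$. Then
\[
|\Delta_{s_n}|\le2|\delta|e^{S_n}\le2\cdot4^{-1/\alpha}\rho_n\le\rho_n,
\]
so Lemma 1 applies to the next cycle. Its relative error is at most $(2|\delta|e^{S_n})^{1/4}\le(2|\delta|e^{S_n})^\alpha$. These errors sum to at most $2^\alpha|\delta|^\alpha B_N<1/3$. The accumulated factor therefore lies in $[2/3,e^{1/3}]$, and it tends to $1$ as $\delta\to0$.
\end{proof}

We say that $X$ and $Y$ \emph{merge} if $X_t=Y_t$ at some time, and hence at all later times.

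\begin{lemma}
For fixed $x$ and $t$, almost surely $\Phi_t$ is differentiable at $x$, with derivative $e^{A(t)}$. For every $x$ and Lebesgue-almost every $y$, merging has probability zero.
\end{lemma}

\begin{proof}
By Girsanov's theorem, the law of $\hat X$ on $[0,t]$ is absolutely continuous with respect to that of $x+\sigma W$. So its maximum is almost surely not a firing level. By Lemma 2, $\hat Y\to\hat X$ uniformly on $[0,t]$ as $\delta\to0$. The firing counts at time $t$ thus agree for small $\delta$, and $(Y_t-X_t)/\delta=\Delta_t/\delta\to e^{A(t)}$.

By Fubini's theorem, almost surely every $\Phi_n$, $n\in\mathbb N$, has a nonzero derivative almost everywhere. A point with nonzero derivative is isolated in its level set. Hence all level sets of the $\Phi_n$ are null. A second use of Fubini's theorem proves the last claim.
\end{proof}

Thus $\lambda$ is the Lyapunov exponent, and it contains no reset factor.

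\subsubsection{Differential entropy and mutual information}

Let $h$ denote differential entropy, $H$ Shannon entropy and $I$ mutual information, all in nats. Write $\lambda^\pm=\max(\pm\lambda,0)$. Call $X_0$ \emph{regular} if it is independent of $W$ and has a bounded density $p_0$ with compact support in $(-\infty,\theta)$.

\begin{theorem}
Let $X_0$ be regular. Given $(X_t,W)$, the law of $X_0$ is discrete. Its mean entropy $\Lambda_t=H(X_0\mid X_t,W)$ is finite, and
\begin{equation}
h(X_t\mid W)=h(X_0)+\E A(t)-\Lambda_t .
\end{equation}
As $t\to\infty$,
\[
\frac{\Lambda_t}t\to\lambda^+,\qquad\frac{I(X_t;W)}t\to\lambda^- .
\]
\end{theorem}

\begin{proof}
\emph{The entropy balance.} By Lemma 3, for almost every $W$ the map $\Phi_t$ has derivative $e^{A^x(t)}$ at every $x$ in a set $G$ of full measure. Here the superscript marks the starting point. Such a set splits into countably many measurable pieces on which the map is bi-Lipschitz [10, \S\S3.1--3.2]. Changing variables on each piece shows that, given $W$, the voltage $X_t$ has the density
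\[
q(z)=\sum_{x\in G:\ \Phi_t(x)=z}p_0(x)\,e^{-A^x(t)} .
\]
Given also $X_t=z$, each preimage $x$ has probability $p_0(x)e^{-A^x(t)}/q(z)$. Taking the expected logarithm of this probability at $x=X_0$ gives (5), once $\Lambda_t$ is shown to be finite.

\emph{The upper bound on $\Lambda_t$.} Let $N$ be the first $n$ with $s_n\ge t$. Let $k=k(X_0,W)$ be the least integer with $2^{-k\alpha}B_N\le1/4$. Give $X_0$ the label $(k,\lfloor2^kX_0\rfloor)$.

Two distinct starting points with the same label are less than $2^{-k}$ apart. By Lemma 2 they have $0<|\Delta_t|<L/2$, so their voltages at time $t$ differ. Hence the label, together with $(X_t,W)$, determines $X_0$. A nonnegative integer variable of mean $\mu$ has entropy at most $1+\ln(1+\mu)$. Given $k$, the second entry of the label takes at most $K2^k$ values. Therefore
\[
\Lambda_t\le K+\ln(1+\E k)+(\ln2)\,\E k .
\]
Next,
\[
B_N\le\exp\Big(\alpha\max_{s\le t}A(s)\Big)\sum_{n:\,s_n<t}\rho_n^{-\alpha}.
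\]
The last sum has expectation at most $K(1+t)$, by independence and the elementary renewal theorem. Jensen's inequality gives
\[
(\ln2)\,\E k\le\E\max_{s\le t}A(s)+K\ln(2+t).
\]
By (2) and the bound $|A(s)|\le Ms$, the first term is $\lambda^+t+o(t)$. So $\Lambda_t$ is finite, and $\Lambda_t\le\lambda^+t+o(t)$.

\emph{The rates.} We have $p_0\le Kp_*$. By stationarity, the density of $X_t$ is at most $Kp_*$ for all $t$. So this density and its variance are uniformly bounded. The first bound controls $h(X_t)$ from below. The second controls it from above, by the Gaussian maximum entropy property. Now (5) gives
\[
I(X_t;W)=-\lambda t+\Lambda_t+o(t).
\]
Both $I(X_t;W)$ and $\Lambda_t$ are nonnegative, so $\Lambda_t\ge\lambda^+t-o(t)$. This matches the upper bound, and both limits follow.
\end{proof}

\section{UJTs Coupled Through a Common Noise: Synchronisation and Coherence Resonance}

Consider identical oscillators driven by the same $W$. Put
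\[
d_t=\operatorname{dist}(X_t-Y_t,L\mathbb Z)=\operatorname{dist}(\Delta_t,L\mathbb Z).
\]
This distance disregards the jump that occurs when one oscillator fires just before the other. \emph{Synchronisation} means that $d_t\to0$. Let $t^X_n$ and $t^Y_n$ be the firing times.

\begin{theorem}
Let $\sigma>0$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\lambda<0$, every pair $x,y$ synchronises almost surely. Unless the oscillators merge, there is a random integer $j$ such that
\[
\frac{\ln d_t}t\to\lambda,\qquad\frac{\ln|t^Y_{n+j}-t^X_n|}{t^X_n}\to2\lambda .
\]
\item[(b)] If $\lambda\ge0$, there is $\varepsilon>0$ such that, for every $x$ and almost every $y$, almost surely $\limsup_{t\to\infty}d_t\ge\varepsilon$.
\item[(c)] Let $n$ oscillators have regular initial voltages, with $X_0^1,\dots,X_0^n,W$ independent. Then their shared information satisfies
\[
\frac1t\Big[\sum_{i=1}^nh(X^i_t)-h(X^1_t,\dots,X^n_t)\Big]\to(n-1)\lambda^- .
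\]
\end{enumerate}
\end{theorem}

The proof needs a way of bringing distant orbits together.

\begin{lemma}
For each compact interval $J\subset(-\infty,\theta)$ there is a compact $J'\subset(-\infty,\theta)$ with the following property. For every $a>0$ there are a time $t_a$ and an event in $\mathcal F_{t_a}$, of positive probability, on which all orbits from $z\in J$ satisfy
\[
N_{t_a}=0,\qquad\Phi_{t_a}(z)\in J',\qquad A^z(t_a)\le-a .
\]
On this event $\Phi_{t_a}(J)$ has length at most $|J|e^{-a}$.
\end{lemma}

\begin{proof}
Decrease $x_0$ so that $x_0<\min J$, and take $k\ge1+\max_{[x_0-1,\theta]}|f|$. Under the input $\sigma W_t=-kt$, every orbit from $J$ falls at speed at least $1$ until it reaches $x_0-1$. It never rises above that level again. It also stays bounded below, because $f\to+\infty$ at $-\infty$. Thus $A^z(t)\le K-\gamma t$ uniformly in $z\in J$.

For fixed $t$, Gronwall's inequality extends these bounds, with arbitrarily small errors, to all inputs uniformly close to this one on $[0,t]$. Such inputs have positive Wiener measure. With no firing, $\Phi_{t_a}$ is smooth on $J$ with derivative $e^{A^z(t_a)}$, which gives the last claim.
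\end{proof}

We also use the following observation. Suppose that $d_t<\varepsilon<L/2$ for all large $t$. By continuity, $|\Delta_t-jL|<\varepsilon$ for a fixed integer $j$ and all large $t$. At time $s_n$, the running maximum of $\hat X$ is $c+nL$. For large $n$, that of $\hat Y$ is within $\varepsilon$ of $c+(n+j)L$. Hence
\begin{equation}
N^Y_{s_n}=n+j,\qquad|Y_{s_n}-X_{s_n}|=d_{s_n}\qquad\text{for all large }n.
\end{equation}

\begin{proof}[Proof of Theorem 2(a)]
We have $S_n/n\to\lambda/\nu<0$. Also $n^{-1}\ln\rho_n\to0$, by the Borel--Cantelli lemma. So $B_\infty<\infty$ almost surely.

Choose $J$ with $\int_Jp_*>1/2$, and take $J'$ from Lemma 4. The variables $\rho_0^{-1}$ and $S_1$ are tight uniformly over starting points in $J'$, and the law of the later cycles does not depend on the starting point. Hence there is $\delta_0>0$ such that $\Pp(\delta_0^\alpha B_\infty\le1/4)\ge1/2$ for every starting point in $J'$.

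Let $\mathcal S$ be the event that the oscillators merge or that $t^{-1}\ln d_t\to\lambda$. It is unaffected by a shift of time. By Lemma 2 and (2), $\mathcal S$ has probability at least $1/2$ from any pair in $J'$ at distance at most $\delta_0$. By Lemma 4, it therefore has probability at least some $q_0>0$ from any pair in $J$.

Each oscillator spends a long-run fraction of time greater than $1/2$ in $J$. So the stopping times $v_n=\inf\{t\ge n:X_t,Y_t\in J\}$ are finite, and $\Pp(\mathcal S\mid\mathcal F_{v_n})\ge q_0$. By L\'evy's zero--one law, these conditional probabilities converge to $\mathbf 1_{\mathcal S}$. Thus $\Pp(\mathcal S)=1$.

It remains to treat the firing times when there is no merging. Let $u_n$ be the first firing of either oscillator after $s_n$. Let $a_n$ be the distance of the other oscillator from $\theta$ at that moment, and $g_n$ the time it then takes to fire. By (6), for large $n$ each oscillator fires exactly once in $(s_n,s_{n+1})$, with
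\[
a_n=d_{u_n},\qquad g_n=|t^Y_{n+1+j}-t^X_{n+1}|.
\]
Fix $\eta\in(0,1)$. On $\{0<a_n\le1\}$, the bounds (4) give
\[
\Pp\big(u_n+g_n\le s_{n+1},\ g_n\notin[a_n^{2+\eta},a_n^{2-\eta}]\ \big|\ \mathcal F_{u_n}\big)\le Ka_n^{\eta/2}.
\]
The event here belongs to $\mathcal F_{u_{n+1}}$, and $a_n$ decays exponentially in $n$. By the conditional Borel--Cantelli lemma, $\ln g_n/\ln a_n\to2$. Since $\ln a_n/u_n\to\lambda$ and $u_n/t^X_{n+1}\to1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
First take $x=c$ and $0<|\delta|\le\varepsilon$, where $\varepsilon<L/2$ will be chosen below. Then $S_n$ is a random walk whose step $\xi$ has mean $\lambda/\nu\ge0$.

The step is unbounded below. This follows from Lemma 4 with $J=\{c\}$, because the length of the rest of the cycle is tight uniformly over $J'$. In particular, $\xi$ is not constant. Hence $\limsup S_n=\infty$, and Jensen's inequality gives $\E e^{\alpha\xi}>1$. Choose $b>0$ with $\beta:=\E e^{\alpha\min(\xi,b)}>1$.

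Put $G_n=|\delta|e^{S_n}$, and let $N<\infty$ be the first $n$ with $G_n>2\varepsilon$. The bounded variables $Q_n=\min(G_n,2\varepsilon e^b)^\alpha$ satisfy
\[
\E[Q_{n+1}-Q_n\mid\mathcal F_{s_n}]\ge(\beta-1)G_n^\alpha\qquad\text{on }\{n<N\}.
\]
Summing over $n$, and using the independence of $\rho_n$ from $\mathcal F_{s_n}$, we obtain
\[
\E\big[|\delta|^\alpha B_N\big]=\E\rho_0^{-\alpha}\cdot\E\sum_{n<N}G_n^\alpha\le\E\rho_0^{-\alpha}\cdot\frac{(2\varepsilon e^b)^\alpha}{\beta-1}.
\]
Fix $\varepsilon$ so that the right side is at most $1/8$. By Markov's inequality, Lemma 2 applies up to $s_N$ with probability at least $1/2$. In that case $d_{s_N}\ge G_N/2>\varepsilon$.

Now take any $x,y$ for which merging has probability zero. By Lemma 3, this covers every $x$ and almost every $y$. Let $E_\ell=\{d_t<\varepsilon\text{ for all }t\ge\ell\}$. On $E_\ell$, (6) gives $0<|Y_{s_n}-c|<\varepsilon$ for all large $n$. By the preceding paragraph, $\Pp(E_\ell\mid\mathcal F_{s_n})\le1/2$ for those $n$. L\'evy's zero--one law forces $\Pp(E_\ell)=0$ for every integer $\ell$.
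\end{proof}

\begin{proof}[Proof of Theorem 2(c)]
The bracket equals $\sum_{i=2}^nI(X^i_t;X^1_t,\dots,X^{i-1}_t)$. The oscillators are independent given $W$, so the $i$th term lies between $I(X^i_t;X^1_t)$ and $I(X^i_t;W)$. Theorem 1 gives the upper bound, and this settles the case $\lambda\ge0$.

Let $\lambda<0$ and $0<\eta<-\lambda$. For the pair $X^1,X^i$, consider the event $d_t\le e^{(\lambda+\eta)t}$. By (a), its probability $P$ tends to $1$. Under the product of the two marginal laws, its probability $P'$ is at most $Ke^{(\lambda+\eta)t}$, because both densities are at most $Kp_*$ and $p_*$ is bounded with a Gaussian tail. The data processing inequality gives
\[
I(X^i_t;X^1_t)\ge P\ln(1/P')-\ln2\ge(-\lambda-\eta)t-o(t).
\]
Let $\eta\to0$.
\end{proof}

For the UJT, $A(t)=-t/RC$ on every path. Proposition 1(i) excludes merging and gives $\Lambda_t=0$ for initial voltages in $[r,\theta)$. This yields the following exact laws.

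\begin{corollary}
Let $f(x)=(V_0-x)/RC$, with any $V_0$ and any $\sigma>0$. Any finite number of UJTs sharing the noise synchronise almost surely. For distinct initial voltages in $[r,\theta)$, the distances $d_t$ decay at the exponential rate $1/RC$, and the lags between firings at the rate $2/RC$. If $X_0$ is regular and lies in $[r,\theta)$, then for every $t\ge0$
\[
h(X_t\mid W)=h(X_0)-\frac t{RC},\qquad I(X_t;W)=\frac t{RC}+h(X_t)-h(X_0).
\]
\end{corollary}

In the continuous-time model (1), phase slips of the kind reported in [3] therefore stop after a finite time, and the exponent is negative.

The corollary also decides the link with coherence resonance proposed in [2]. Pakdaman et al.\ [11] and Lindner et al.\ [12] found that, in the excitable regime of this model, the relative spread of the firing intervals has a minimum at a finite noise amplitude. The information rate, however, is $1/RC$ at every amplitude. The stationary differential entropy is at least $-\ln\sup p_*$, which tends to infinity with $\sigma$ by Proposition 1(iii). So the first quantity has no peak, and the second has no global maximum. Kostal et al.\ [13] earlier noted a related discrepancy between the spread and the entropy of the firing intervals.

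Finally, synchronisation is not inevitable for all relaxation oscillators. Suppose that $f>0$ on $(-\infty,\theta]$ and $f(\theta)>f(r)$. By Proposition 1 and Theorem 2, synchronisation fails for all sufficiently small $\sigma>0$ and holds for all sufficiently large $\sigma$. For example, if $f(x)=\sqrt{1+x^2}$, $r=0$ and $\theta=1$, then
\[
\lim_{\sigma\to0}\lambda=\frac{\ln\sqrt2}{\ln(1+\sqrt2)}>0 .
\]
For smooth limit cycles, by contrast, the weak noise exponent is negative and of order $\sigma^2$ [3].

\section{Conclusions}

For threshold-and-reset oscillators in white noise, linear growth of mutual information is equivalent to almost sure synchronisation. Both are decided by the explicit exponent (2), which also fixes the rates at which voltages and firing times converge. The UJT synchronises at every noise amplitude, as [2] anticipated, and its conditional differential entropy falls by exactly one nat per time constant. Coherence resonance is not a peak of this information rate.

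The results assume instantaneous discharge and identical oscillators that interact only through the shared noise. Direct electrical coupling, and independent thermal noise in each circuit, are not covered.

\begin{thebibliography}{13}
\bibitem{1} Md.\ Nurujjaman, P.\,S. Bhattacharya, A.\,N. Sekar Iyengar and S. Sarkar, Coherence resonance in a unijunction transistor relaxation oscillator, Phys.\ Rev.\ E 80, 015201 (2009).
\bibitem{2} J. Rajhans and A.\,N. Sekar Iyengar, Differential entropy dynamics: a possible cause of coherence resonance, arXiv preprint (December 2013).
\bibitem{3} J. Teramae and D. Tanaka, Robustness of the noise-induced phase synchronization in a general class of limit cycle oscillators, Phys.\ Rev.\ Lett.\ 93, 204103 (2004).
\bibitem{4} Y. Sato, T.\,S. Doan, N.\,T. The and H.\,T. Tuan, An analytical proof for synchronization of stochastic phase oscillator, arXiv:1801.02761.
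\bibitem{5} P.\,H. Baxendale, Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms, in \emph{Spatial Stochastic Processes}, Birkh\"auser (1991), 189--218.
\bibitem{6} P.\,H. Baxendale, Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms, Probab.\ Theory Related Fields 81, 521 (1989).
\bibitem{7} R. Brette and E. Guigon, Reliability of spike timing is a general property of spiking model neurons, Neural Comput.\ 15, 279 (2003).
\bibitem{8} X. Dou, F. Chen, K.\,K. Lin and Z.-C. Xiao, Numerical analysis for leaky-integrate-fire networks under Euler--Maruyama, arXiv:2603.10854.
\bibitem{9} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, J. Stat.\ Phys.\ 85, 1 (1996).
\bibitem{10} H. Federer, \emph{Geometric Measure Theory}, Springer (1969).
\bibitem{11} K. Pakdaman, S. Tanabe and T. Shimokawa, Coherence resonance and discharge time reliability in neurons and neuronal models, Neural Networks 14, 895 (2001).
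\bibitem{12} B. Lindner, L. Schimansky-Geier and A. Longtin, Maximizing spike train coherence or incoherence in the leaky integrate-and-fire model, Phys.\ Rev.\ E 66, 031916 (2002).
\bibitem{13} L. Kostal, P. Lansky and C. Zucca, Randomness and variability of the neuronal activity described by the Ornstein--Uhlenbeck model, Network: Comput.\ Neural Syst.\ (2007).
\end{thebibliography}

\end{document}
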